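\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\one{{\mathbf 1}}
\newcommand\cI{{\mathcal I}}

\begin{document}
\title{The Janson inequalities from two linear bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan and Warnke extended the Janson inequalities to any family of positively
correlated events that is closed under unions and intersections. We give a short
self-contained proof of their theorem, including the full Poisson-type exponent.
The idea is to bound an exponential by a linear function before using positive
correlation. It is then enough to consider single events and intersections of two,
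and the two parts of the theorem come from two choices of the linear function.
\end{abstract}

Suppose that $\cI$ is a family of events in a probability space such that,
for all $A,B\in\cI$,
\begin{equation}\label{hyp}
 A\cap B\in\cI,\qquad A\cup B\in\cI \qquad\hbox{and}\qquad
 \Pr(A\cap B)\ge\Pr(A)\Pr(B).
\end{equation}
By Harris's Lemma~\cite{Harris}, the up-sets of $\{0,1\}^S$ form such a family
under any product measure.

Fix events $A_1,\ldots,A_k\in\cI$ with indicators $I_1,\ldots,I_k$, and let
$X=\sum_i I_i$ count those that occur. For distinct $i$ and $j$, let $i\sim j$
mean that $A_i$ and $A_j$ are not independent. Define
\[
 \mu=\sum_i\Pr(A_i) \qquad\hbox{and}\qquad
 \Delta=\sum_i\sum_{j\sim i}\Pr(A_i\cap A_j),
\]
so that each dependent pair contributes twice to $\Delta$. We assume that $\mu>0$,
as otherwise $X=0$ almost surely.

\begin{theorem}[Riordan and Warnke~\cite{RW}]\label{th1}
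Let $\phi(x)=(1+x)\log(1+x)-x$ for $x>-1$, and let $\phi(-1)=1$. Then
\begin{equation}\label{i1}
 \Pr(X=0)\le\exp(-\mu+\Delta/2),
\end{equation}
and every $t\in[0,\mu]$ satisfies
\begin{equation}\label{i2}
 \Pr(X\le\mu-t)\le\exp\left(-\frac{\phi(-t/\mu)\mu^2}{\mu+\Delta}\right)
 \le\exp\left(-\frac{t^2}{2(\mu+\Delta)}\right).
\end{equation}
\end{theorem}

For principal up-sets in a product space, \eqref{i1} is due to Janson, {\L}uczak
and Ruci\'nski~\cite{JLR_ineq}, and \eqref{i2} to Janson~\cite{Janson}.
The proof of the general case in~\cite{RW} first shows, by induction, that $A_i$
is jointly independent of the other events $A_j$ with $j\not\sim i$. It then
obtains \eqref{i1} by adapting an argument of Boppana and Spencer~\cite{BS}.
For \eqref{i2} it establishes the inequality
\begin{equation}\label{old}
 \E(I_ie^{-sX})\ge\E(I_ie^{-sY_i})\E(e^{-sX}),
\end{equation}
where $s\ge0$ and $Y_i=I_i+\sum_{j\sim i}I_j$, and refers to~\cite{JLR_book} for
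the remaining steps, which begin with two applications of Jensen's inequality.

We keep the outer steps of~\cite{Janson,JLR_ineq}: differentiate a generating
function, split $X$ according to dependence on $A_i$, integrate, and apply Markov's
inequality. The simplification is that \eqref{old} can be bypassed. The obstacle to
proving it is that $I_ie^{-sY_i}$ is not monotone. If we first replace the
exponential by a linear lower bound, then we are left with a linear combination of
$I_i$ and the products $I_iI_j$, each of which is the indicator of an event in $\cI$.
Two further ingredients are borrowed. The normalization in $W_i$ below appears
in~\cite{RW}, and the argument for equality in \eqref{corr} is the one
Lehmann~\cite{Lehmann} used for uncorrelated, positively quadrant dependent
variables. No result from these papers is assumed.

\begin{proof}
Let $G(z)=\E(z^X)$, where $0^0=1$, and let $\delta=\Delta/\mu$.
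Fix $0<z\le1$, and put
\[
 N_i=\sum_{j\sim i}I_j,\qquad Z_i=\sum_{j\ne i,\,j\not\sim i}I_j
 \qquad\hbox{and}\qquad W_i=\frac{I_iz^{Z_i}}{\E(z^{Z_i})}.
\]
For each integer $m\ge0$, the event $\{Z_i>m\}$ is a union of intersections of
the $A_j$, so it is empty or belongs to $\cI$. Thus for $B\in\cI$ the numbers
$\gamma_m=\Cov(\one_B,\one_{\{Z_i>m\}})$ are non-negative. As
$z^{Z_i}=1-(1-z)\sum_m z^m\one_{\{Z_i>m\}}$, we get
\begin{equation}\label{corr}
 \Cov(\one_B,z^{Z_i})=-(1-z)\sum_m z^m\gamma_m\le0.
\end{equation}
For $B=A_i$ this is an equality, since then $\sum_m\gamma_m=\Cov(I_i,Z_i)=0$
forces every $\gamma_m$ to vanish. The cases $B=A_i$ and $B=A_i\cap A_j$
therefore give
\begin{equation}\label{W}
 \E(W_i)=\Pr(A_i)\qquad\hbox{and}\qquad \E(W_iI_j)\le\Pr(A_i\cap A_j).
\end{equation}

Now let $\ell(n)=a-bn$, with $b\ge0$, satisfy $\ell(n)\le z^n$ for all integers
$n\ge0$. On $A_i$ we have $X-1=Z_i+N_i$, and $G(z)\le\E(z^{Z_i})$ because
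$X\ge Z_i$. Using \eqref{W} in the last inequality, we find that
\begin{equation}\label{main}
 \frac{G'(z)}{G(z)}
 =\sum_i\frac{\E(I_iz^{Z_i}z^{N_i})}{G(z)}
 \ge\sum_i\E(W_iz^{N_i})
 \ge\sum_i\E\bigl(W_i(a-bN_i)\bigr)
 \ge\mu\ell(\delta).
\end{equation}
Bernoulli's inequality allows the choice $\ell(n)=1-(1-z)n$, and $e^y\ge1+y$
allows $\ell(n)=z^\delta\bigl(1+(n-\delta)\log z\bigr)$. Hence $(\log G)'(z)$ is
at least $\mu-(1-z)\Delta$, and also at least $\mu z^\delta$. Integrating from $z$
to $1$, where $G(1)=1$, yields
\begin{align}
 G(z)&\le\exp\bigl(-\mu(1-z)+\Delta(1-z)^2/2\bigr),\label{G1}\\
 G(z)&\le\exp\bigl(-\lambda(1-z^{1+\delta})\bigr),\label{G2}
\end{align}
with $\lambda=\mu/(1+\delta)=\mu^2/(\mu+\Delta)$. By continuity both bounds
also hold at $z=0$, where \eqref{G1} is \eqref{i1}.

For \eqref{i2}, let $x=t/\mu$ and choose $z\in[0,1]$ with $z^{1+\delta}=1-x$.
By Markov's inequality and \eqref{G2},
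\[
 \Pr(X\le\mu-t)\le z^{-(\mu-t)}G(z)
 \le(1-x)^{-\lambda(1-x)}e^{-\lambda x}=e^{-\lambda\phi(-x)};
\]
the convention $0^0=1$ covers the case $t=\mu$. Finally,
$\phi(-x)=\int_0^x-\log(1-u)\,du\ge\int_0^x u\,du=x^2/2$.
\end{proof}

\begin{remark}
The hypothesis \eqref{hyp} was used only to show that $\gamma_m\ge0$.
So Theorem~\ref{th1} holds for any events $A_1,\ldots,A_k$ such that, for all $i$
and $m$, the event $\{Z_i>m\}$ is non-negatively correlated with $A_i$ and with
each $A_i\cap A_j$, $j\sim i$.
\end{remark}

\begin{remark}
Zhao~\cite{Zhao} presents another short route to a lower tail bound, which he
credits to Warnke. There \eqref{i1} is proved first, by the Boppana--Spencer
method, and is then applied to a random subfamily of the events to give \eqref{G1}.
This suffices for the weaker bound in \eqref{i2}, but Markov's inequality and
\eqref{G1} do not give the stronger one. For instance, if $t=\mu<\Delta$, then the
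best choice of $z$ in \eqref{G1} gives $\exp(-\mu^2/(2\Delta))$, while \eqref{G2}
gives $\exp(-\mu^2/(\mu+\Delta))$. In \eqref{main}, passing from \eqref{G1} to
\eqref{G2} just means replacing a chord of $n\mapsto z^n$ by a tangent.
\end{remark}

\end{document}
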